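\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\db}{\bar\partial}

\title[Unbounded multiplicities in weighted Fock spaces]{Sampling and interpolation with unbounded multiplicities in weighted Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove density theorems for sampling and interpolation with arbitrary multiplicities in weighted Fock spaces on the plane. For the classical weight we show that no set with multiplicities is both sampling and interpolating, which settles a question of Brekke and Seip. For some other weights with Laplacian bounded above and below, such sets exist.
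\end{abstract}
\maketitle

\section{Introduction}

\subsection{Results and context}
Write $\Delta=\partial\db$, and fix a subharmonic function $\phi$ on $\C$ with
\begin{equation}\label{weight}
0<c_1\le\Delta\phi\le c_2 .
\end{equation}
It determines the Hilbert space $\F=\F^2_\phi$ of entire functions with
\[
\|f\|^2=\int_\C|f|^2e^{-\phi}\,dA<\infty .
\]
In multiple sampling and interpolation one observes, or prescribes, the first $m_\lambda$ Taylor coefficients of $f$ at each point $\lambda$ of a set $\Lambda$. This article concerns the situation where no bound is placed on $m_\lambda$.

For simple points, both problems are governed by strict inequalities for Beurling densities. This is due to Seip and Wallst\'en \cite{S,SW} for the classical weight $|z|^2$, and to Berndtsson, Ortega-Cerd\`a and Seip \cite{BO,OS} under \eqref{weight}. Brekke and Seip \cite{BS} treated bounded multiplicities for the classical weight. Escudero, Haimi and Romero \cite{EHR} extended their theorem to the weights \eqref{weight}, with additional smoothness when some $m_\lambda\ge3$. In all these cases no set is both sampling and interpolating. Brekke and Seip asked whether this persists for unbounded multiplicities.

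The closest work on unbounded multiplicities is by Borichev, Hartmann, Kellay and Massaneda \cite{BHKM}, for $\phi=|z|^2$. Interpolation holds if the discs $B(\lambda,\sqrt{m_\lambda}+\varepsilon)$ are disjoint for some $\varepsilon>0$, and it forces the discs $B(\lambda,\sqrt{m_\lambda}-C)$ to be disjoint for some $C$. For sampling there are covering conditions with a similar gap. These conditions do not locate the critical density, but they give a negative answer to the question of Brekke and Seip when $m_\lambda\to\infty$. Analogues for Bergman spaces and for polynomials are in \cite{ACHK,CMO}.

We introduce two densities $E^\pm$, defined for all multiplicities and all weights \eqref{weight}, and prove the following.
\begin{itemize}
\item For interpolation, $E^+<0$ is sufficient and $E^+\le0$ is necessary, together with a separation condition (Theorem A).
\item For sampling, $E^->0$ is sufficient and $E^-\ge0$ is necessary, together with an overlap condition (Theorem B). Sufficiency uses a regularity hypothesis. It always holds for bounded multiplicities, and for all multiplicities if $\Delta\phi$ is close to a constant.
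\item For \emph{thick} sets the strict inequalities are necessary, so the conditions become characterizations. This recovers the theorems of \cite{EHR} without smoothness assumptions.
\item For the classical weight no set with multiplicities is both sampling and interpolating (Theorem C).
\item For a suitable weight satisfying \eqref{weight} there is such a set (Theorem D).
\end{itemize}
The last result shows that the strict inequalities are not necessary in general. Sets that are not thick and have density exactly $0$ are not characterized here; the value of the density does not decide that case.

\subsection{Motivation}
Under the Bargmann transform, a point of multiplicity $m$ corresponds to a time-frequency shift of the first $m$ Hermite functions. Theorem C thus says that such a Gabor system is never a Riesz basis of $L^2(\mathbb R)$, however the number of windows varies between nodes.

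A new density is needed because a point of high multiplicity occupies a large region, and the problem is decided in the gaps between such regions. The gap between two very large discs is almost a strip, and the problem there resembles the one in a Paley--Wiener space. A surplus of points must therefore be measured per unit length, not per unit area.

\subsection{Organization and technical overview}
Section \ref{sec:def} contains the definitions and statements. Section \ref{sec:pot} develops the potential theory. We spread the mass $m_\lambda$ by solving an obstacle problem. For the classical weight this is the redistribution over discs used in \cite{BHKM}; in general it is the construction familiar from Hele-Shaw flow and partial Bergman kernels \cite{HS,RS}. Section \ref{sec:suf} proves sufficiency, using H\"ormander's estimate for interpolation, as in \cite{BO,BHKM}, and Jensen's formula for sampling. Section \ref{sec:nec} proves necessity. There one Cauchy-type kernel serves for both problems, and strictness comes from a trace estimate in the spirit of Landau \cite{L}. The main results are proved in Section \ref{sec:main}. Theorem C uses a quantitative form of the Mergelyan--Wesler theorem on disc packings \cite{W}, and Theorem D uses a generating function and the Cauchy transform, as in the theory of exponential bases \cite{LS}. The appendix verifies regularity and thickness in the cases announced.

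\section{Definitions and main results}\label{sec:def}

\subsection{Notation}
A \emph{set with multiplicities} $X$ is a nonempty set $\Lambda\subseteq\C$ together with integers $m_\lambda\ge1$, $\lambda\in\Lambda$. The area of a set $E$ is $|E|$, and integrals are against area unless stated otherwise. Constants in $\lesssim$ may depend on $c_1,c_2$ and on the constants in the hypotheses on $X$, but not on $\lambda$ or $m_\lambda$.

\subsection{Interpolating sets and sampling sets}
Let $N_\lambda\subseteq\F$ consist of the functions vanishing to order at least $m_\lambda$ at $\lambda$. For $f$ holomorphic near $\lambda$, let $\|f\|_\lambda$ be the least norm of a function in $\F$ with the same first $m_\lambda$ Taylor coefficients at $\lambda$. Write $[f]$ for the sequence of these jets, and let $\HH=\bigoplus_\lambda\F/N_\lambda$, so that $\|[f]\|^2=\sum_\lambda\|f\|_\lambda^2$. We call $X$ \emph{interpolating} if every element of $\HH$ equals $[f]$ for some $f\in\F$, and \emph{sampling} if $\|[f]\|\asymp\|f\|$ on $\F$.

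For the classical weight these are the definitions of \cite{BS,BHKM}. They also agree with those of \cite{EHR}. Under the assumptions made there, \cite[Lemmas 3.5 and 4.1]{EHR} and Lemma \ref{loc} below give
$\|f\|_\lambda^2\asymp\sum_{j<m_\lambda}|\partial^j(fe^{-\phi})(\lambda)|^2e^{\phi(\lambda)}$.

\subsection{Harmonic balls}
For each $\lambda$ there is a unique continuous, compactly supported $w_\lambda:\C\to[0,\infty]$ such that
\begin{equation}\label{obstacle}
\Delta w_\lambda=\Delta\phi\,1_{D_\lambda}-\pi m_\lambda\delta_\lambda,\qquad D_\lambda:=\{w_\lambda>0\};
\end{equation}
see \cite{GS}. The set $D_\lambda$ is the \emph{harmonic ball} of $\lambda$. If $\phi=c|z|^2$, then $D_\lambda=B(\lambda,\sqrt{m_\lambda/c})$ and $w_\lambda=m_\lambda\Theta(c|z-\lambda|^2/m_\lambda)$, where $\Theta(t)=t-1-\log t$ for $t\le1$ and $\Theta(t)=0$ for $t\ge1$. We set
\[
W=\sup_\lambda w_\lambda,\qquad \Omega(T)=\{W\le T\}.
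\]

\subsection{Separated sets}
We call $X$ \emph{separated}, with constant $T>0$, if the sets $\{w_\lambda>T\}$ are pairwise disjoint. It has \emph{finite overlap} if the number of $D_\lambda$ meeting a disc of radius $1$ is uniformly bounded. Separation implies finite overlap (Lemma \ref{overlap}). For bounded multiplicities the two notions mean that $\Lambda$ is uniformly separated, respectively relatively separated.

\subsection{Excess densities}
Let $X$ have finite overlap, and let $\sigma$ be the measure $\Delta(W-\phi)$ restricted to $\C\setminus\Lambda$. It equals $-\Delta\phi$ on the uncovered region, vanishes where a single $w_\lambda>0$ dominates, and is nonnegative on the interfaces between overlapping balls. Let $\sigma^L$ be its restriction to $\{W<L\}$, and put
\[
J_R^L(z)=\frac1\pi\int\log^+\frac{R^2}{|\zeta-z|^2}\,d\sigma^L(\zeta),\qquad J_R=J_R^\infty .
\]
The upper and lower \emph{excess densities} are
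\[
E^+(X)=\limsup_{R\to\infty}\ \sup_{z\in\Omega(\sqrt R)}\frac{J_R(z)}R,\qquad
E^-(X)=\liminf_{R\to\infty}\ \sup_{L<\infty}\ \inf_{z\in\Omega(\sqrt R)}\frac{J^L_R(z)}R .
\]
They may be infinite. The truncation at $L$ prevents nearly coincident points from being counted twice. If $X$ is separated, it has no effect for large $L$. In that case $\sum_\lambda w_\lambda-W$ is bounded, so
\[
J_R(z)=\frac1\pi\int\log^+\frac{R^2}{|\zeta-z|^2}\Big(\sum_\lambda1_{D_\lambda}(\zeta)-1\Big)\Delta\phi(\zeta)\,dA(\zeta)+O(1).
\]

\subsection{Regular sets and thick sets}
Let $\rho_\lambda(z)$ be the least $r\ge1$ with $\int_{B(z,r)\setminus D_\lambda}\Delta\phi\ge5\pi$, and let $\rho=\sup_\lambda\rho_\lambda$. These functions are $1$-Lipschitz and measure depth in the harmonic balls.

We call $X$ \emph{regular} if there is $\kappa>0$ such that, for all $\lambda$ and $z$,
\begin{equation}\label{reg}
|B(z,r)\setminus D_\lambda|\ge\kappa r^2\qquad\text{whenever } r\ge\kappa^{-1}\big(1+\sqrt{w_\lambda(z)}\big).
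\end{equation}
In that case $\rho\lesssim1+\sqrt W$. We call $X$ \emph{thick} if, for some $T$,
\begin{equation}\label{thick}
\lim_{R\to\infty}\ \inf_{z\in\Omega(\sqrt R)}\frac{|B(z,R/2)\cap\Omega(T)\cap\{\rho\le T\}|}{R}=\infty .
\end{equation}
Informally, the gaps between the balls are nowhere one-dimensional.

\begin{prop}\label{examples}
\begin{enumerate}
\item[(a)] If the multiplicities are bounded, then $X$ is regular, and it is thick if it has finite overlap.
\item[(b)] There is an absolute $\varepsilon_0>0$ such that every $X$ is regular if $c_2\le(1+\varepsilon_0)c_1$.
\item[(c)] If $\phi=|z|^2$, $X$ has finite overlap, and $\dist(D_\lambda,D_{\lambda'})\to\infty$ as $\min(m_\lambda,m_{\lambda'})\to\infty$ with $\lambda\ne\lambda'$, then $X$ is thick.
\end{enumerate}
\end{prop}

\subsection{Main results}
In Theorems A and B, $\phi$ is any weight satisfying \eqref{weight} and $X$ is any set with multiplicities.

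\begin{thmA}
\begin{enumerate}
\item[(i)] If $X$ is separated and $E^+(X)<0$, then $X$ is interpolating.
\item[(ii)] If $X$ is interpolating, then it is separated and $E^+(X)\le0$.
\item[(iii)] If $X$ is interpolating and thick, then $E^+(X)<0$.
\end{enumerate}
\end{thmA}

\begin{thmB}
\begin{enumerate}
\item[(i)] If $X$ is regular, has finite overlap and $E^-(X)>0$, then $X$ is sampling.
\item[(ii)] If $X$ is sampling, then it has finite overlap and $E^-(X)\ge0$.
\item[(iii)] If $X$ is sampling and thick, then $E^-(X)>0$.
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $\phi=\alpha|z|^2$, $\alpha>0$. If $X$ is interpolating, then $\bigcap_\lambda N_\lambda\ne\{0\}$. In particular, no set with multiplicities is both sampling and interpolating.
\end{thmC}

\begin{thmD}
There are a weight satisfying \eqref{weight} and a regular set with multiplicities $X$ that is both sampling and interpolating. It has $E^+(X)=E^-(X)=0$.
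\end{thmD}

The lattice $\sqrt\pi(\mathbb Z+i\mathbb Z)$, with $\phi=|z|^2$, also has $E^\pm=0$, and it is neither sampling nor interpolating. So the non-strict inequalities are not sufficient, and by Theorem D the strict ones are not necessary.

\section{Potential theory of harmonic balls}\label{sec:pot}

\subsection{Standard estimates}
By the maximum principle,
\begin{equation}\label{comp}
m_\lambda\Theta(c_2|z-\lambda|^2/m_\lambda)\le w_\lambda(z)\le m_\lambda\Theta(c_1|z-\lambda|^2/m_\lambda).
\end{equation}
If $\lambda\notin B(z,2r)$, Harnack's inequality and the interior gradient estimate give
\begin{equation}\label{harnack}
w_\lambda+r|\nabla w_\lambda|\lesssim w_\lambda(z)+r^2\quad\text{on }B(z,r).
\end{equation}
The left side of \eqref{comp} increases with $m_\lambda$, so a bound on $w_\lambda(z)$ keeps $z$ away from $\lambda$. Hence for each $L$ there are $r_L\in(0,1)$ and $C_L$ such that
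\begin{equation}\label{lip}
w_\lambda(z)\le L\quad\Longrightarrow\quad w_\lambda\le L+1\ \text{ and }\ |\nabla w_\lambda|\le C_L\ \text{ on }B(z,r_L).
\end{equation}
The maximum principle for $w_\lambda-c_1|\cdot-z|^2$ on $D_\lambda\cap B(z,r)$ gives
\begin{equation}\label{nondeg}
\sup\nolimits_{B(z,r)}w_\lambda\ge c_1r^2,\qquad z\in D_\lambda .
\end{equation}

If $\log S+c_2|\cdot|^2$ is subharmonic, then so is $Se^{c_2|\cdot-z|^2}$, and
\begin{equation}\label{mean}
S(z)\lesssim\int_{B(z,1)}S .
\end{equation}
This applies to $|f|^2e^{-\phi}$ for entire $f$, and to $|g|^2e^{w_\lambda-\phi}$ for $g\in N_\lambda$. The logarithm of the latter function is subharmonic in $D_\lambda$, so
\begin{equation}\label{point}
|g|^2e^{w_\lambda-\phi}\lesssim\|g\|^2\quad\text{on }\C,\qquad g\in N_\lambda .
\end{equation}

We use H\"ormander's theorem \cite{H} in the following form, which follows from the smooth case by regularization. If $\Phi$ is subharmonic on $\C$ and $\Delta\Phi\ge\gamma$ for a bounded function $\gamma\ge0$, then $\db u=\eta$ has a solution with $\int|u|^2e^{-\Phi}\le\int|\eta|^2\gamma^{-1}e^{-\Phi}$, provided the right side is finite.

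\subsection{Local norms and peak functions}
Let $D_\lambda^+$ be the $2$-neighbourhood of $D_\lambda$.

\begin{lemma}\label{loc}
If $f$ is holomorphic on $D_\lambda^+$, then $\|f\|_\lambda^2\lesssim\int_{D_\lambda^+}|f|^2e^{-\phi}$.
\end{lemma}
\begin{proof}
Take a smooth $\chi$ supported in $D_\lambda^+$, equal to $1$ near $\overline{D_\lambda}$, with $|\chi|+|\nabla\chi|\lesssim1$. Solve $\db u=f\db\chi$ with the subharmonic weight $\phi-w_\lambda$. On the support of $\db\chi$ this weight equals $\phi$, so $\int|u|^2e^{w_\lambda-\phi}\lesssim\int_{D^+_\lambda}|f|^2e^{-\phi}$. Near $\lambda$, $u$ is holomorphic and $e^{w_\lambda}$ is comparable to $|z-\lambda|^{-2m_\lambda}$. Thus $u$ vanishes there to order $m_\lambda$, and $\chi f-u$ has the jet of $f$.
\end{proof}

\begin{lemma}\label{peak}
For each $z$ there is $k_z\in\F$, and for each $\lambda\ne z$ there is $g_{z,\lambda}\in N_\lambda$, such that $k_z(z)=g_{z,\lambda}(z)=e^{\phi(z)/2}$ and
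\[
|k_z|^2e^{-\phi}\lesssim(1+|\cdot-z|)^{-6},\qquad
|g_{z,\lambda}|^2e^{w_\lambda-\phi}\lesssim\rho_\lambda(z)^{20}e^{w_\lambda(z)}(1+|\cdot-z|)^{-6}.
\]
\end{lemma}
\begin{proof}
Let $\varphi=\phi-w_\lambda-m_\lambda\log|\cdot-\lambda|^2$, so that $\Delta\varphi=\Delta\phi\,1_{\C\setminus D_\lambda}$, and let $r=\rho_\lambda(z)$. Choose a positive measure $\mu$ of mass $5$ on $B(z,r)$ with $\pi\mu\le\Delta\varphi$. Put $p=\int\log|\cdot-y|^2d\mu(y)$ and $\varphi_1=\varphi-p$. Then $0\le\Delta\varphi_1\le c_2$, so $\varphi_1=2\operatorname{Re}h_0+O(1)$ on $B(z,1)$ with $h_0$ holomorphic.

Cut off $e^{h_0}$ inside $B(z,1)$, and correct it by H\"ormander's theorem with the weight $\varphi_1+\log|\cdot-z|^2+\log(1+|\cdot-z|^2)$. The correction vanishes at $z$. We obtain an entire $h$ with $|h(z)|^2e^{-\varphi_1(z)}\asymp1$ and $\int|h|^2e^{-\varphi_1}(1+|\cdot-z|)^{-4}\lesssim1$. By \eqref{mean}, $|h|^2e^{-\varphi_1}\lesssim(1+|\cdot-z|)^4$.

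Since $\mu$ has bounded density, $p\ge10\log((1+|\cdot-z|)/r)-C$, while $p(z)\le10\log r$. Therefore
\[
|h|^2e^{-\varphi}\lesssim r^{20}(1+|\cdot-z|)^{-6}\,|h(z)|^2e^{-\varphi(z)} .
\]
Take for $g_{z,\lambda}$ a multiple of $(\cdot-\lambda)^{m_\lambda}h$. The same argument with $\varphi=\phi$ and $r\asymp1$ gives $k_z$.
\end{proof}

\begin{lemma}\label{overlap}
The bound $\|[f]\|\lesssim\|f\|$ holds on $\F$ if and only if $X$ has finite overlap. Interpolating sets are separated, and separated sets have finite overlap.
\end{lemma}
\begin{proof}
Fix $T$. If $D_\lambda$ meets $B(z,1)$, then by \eqref{nondeg} and \eqref{lip} the set $\{w_\lambda>T\}$ contains a disc of radius $r_T$ at bounded distance from $z$. So $X$ has finite overlap as soon as the number of sets $\{w_\lambda>T\}$ containing a point is uniformly bounded. This covers separated sets.

Finite overlap gives the upper bound by Lemma \ref{loc}. Conversely, split $k_x$ along $N_\lambda^\perp\oplus N_\lambda$. By \eqref{mean} and \eqref{point}, $1\lesssim\|k_x\|_\lambda+e^{-w_\lambda(x)/2}$. For large $T$, the upper bound therefore limits the number of $\lambda$ with $w_\lambda(x)>T$.

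Let $X$ be interpolating. By the open mapping theorem, there is $f$ with $\|f\|\lesssim1$ that has the jet of $k_x$ at $\lambda$ and lies in $N_{\lambda'}$ for all $\lambda'\ne\lambda$. Applying \eqref{point} to $k_x-f$ and to $f$ gives $1\lesssim e^{-w_\lambda(x)/2}+e^{-w_{\lambda'}(x)/2}$. This is separation.
\end{proof}

The next lemma is an integrated version of \eqref{point}.

\begin{lemma}\label{hardy}
If $X$ is regular, there is $q=q(\kappa)$ such that
\[
\int_{D_\lambda^+}|g|^2e^{w_\lambda-\phi}\rho_\lambda^{-q}\lesssim\int_{D_\lambda^+}|g|^2e^{-\phi},\qquad g\in N_\lambda .
\]
\end{lemma}
\begin{proof}
Drop the index $\lambda$ and put $S=|g|^2e^{w-\phi}$. For $z\in D$ let $r=2(\rho(z)+1/\kappa)$ and $B=B(z,r)$. By \eqref{reg} at the point of $\partial D$ nearest to $z$, the complement of $D$ fills a proportion at least $\alpha=\kappa/4\pi$ of $B$. Let $M_0$ and $M_1$ be the suprema of $S$ on $\overline B\cap\partial D$ and $\overline B\cap\overline D$. For $M>M_0$ the function $1_D\log^+(S/M)$ is subharmonic in $B$. Its mean value inequality gives
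\[
S(z)\le M_0^\alpha M_1^{1-\alpha}\le\theta M_1+\theta^{-1/\alpha}M_0,\qquad0<\theta\le1 .
\]
With $B'=B(z,r+1)\cap D^+$, \eqref{mean} gives $M_1\lesssim\int_{B'}S$ and $M_0\lesssim\int_{B'}|g|^2e^{-\phi}$. For $\zeta\in B'$ we have $\rho(\zeta)+|\zeta-z|\lesssim\rho(z)$. Take $\theta=\theta_0\rho(z)^{-3}$ and $q=3+3/\alpha$. Then
\[
S(z)\rho(z)^{-q}\lesssim\int_{D^+}\frac{\theta_0\,S(\zeta)\rho(\zeta)^{-q}+\theta_0^{-1/\alpha}|g(\zeta)|^2e^{-\phi(\zeta)}}{(1+|\zeta-z|)^3}\,dA(\zeta).
\]
Integrate over $z\in D$, recall that $S=|g|^2e^{-\phi}$ off $D$, and absorb the first term by choosing $\theta_0$ small.
\end{proof}

\subsection{The measure $\sigma$}\label{sec:sigma}
Let $X$ have finite overlap. Off $\Lambda$, the function $W$ is locally a maximum of finitely many subharmonic functions. Where also $W>0$, the function $W-\phi$ is locally a maximum of finitely many harmonic functions. Hence
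\begin{equation}\label{sign}
\sigma\ge-\Delta\phi,\qquad\sigma\ge0\ \text{ on }\{W>0\}.
\end{equation}
If $X$ is separated with constant $T$, then $\sigma=0$ off $\Omega(T)$.

By \eqref{lip}, $W$ is subharmonic and $C_L$-Lipschitz in the disc of radius $r_L$ about any point of $\{W<L\}$. Thus $|\sigma^L|(B(x,t))\le C'_Lt$ for all $x$ and all $t\le1$, and $\sigma^L$ has locally continuous potentials. For $B=B(z,R)$, let $p_{B,L}$ be the solution of $\Delta p=\sigma^L$ in $B$ that vanishes on $\partial B$. The Riesz--Jensen formula and the preceding bounds give
\begin{equation}\label{green}
p_{B,L}(z)=-J_R^L(z),\qquad-K_{R,L}\le p_{B,L}\le c_2R^2,
\end{equation}
with $K_{R,L}$ independent of $z$.

\begin{lemma}\label{barrier}
Let $B=B(z,R)$, $L>W(z)$ and $K\ge0$. Let $v$ be subharmonic in $B\cap\{W<L\}$, with boundary values at most $M$ on $\partial B$ and at most $M+K$ on $\{W=L\}$. Then $v(z)\le M+CK(W(z)+R^2)/L$.
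\end{lemma}
\begin{proof}
Let $n_0$ bound $\sum_\lambda1_{D_\lambda}$. The function $V=\sum_\lambda w_\lambda+n_0c_2(R^2-|\cdot-z|^2)$ is superharmonic in $B$ and at least $W$. Hence $v\le M+KV/L$.
\end{proof}

From now on the sign $\tau=1$ refers to interpolation and $\tau=-1$ to sampling.

\begin{lemma}\label{minorant}
Let $R,L,T$ be finite and positive, and suppose that $\sup_{\Omega(T)}\tau J_R^L<0$. If $\tau=1$, assume also that $X$ is separated with constant $T$. Then there are $\varepsilon>0$ and a bounded function $b$ with
\[
\Delta b\ge\tau\sigma^L+\varepsilon1_{\Omega(T)} .
\]
\end{lemma}
\begin{proof}
Let $v$ be continuous on $\C$ with $\Delta v=-\tau\sigma^L-\varepsilon1_{\Omega(T)}$. It is subharmonic off $\Omega(T)$. Let $h_z$ be the Poisson integral of $v$ in $B(z,R)$. For small $\varepsilon$ we have $h_z(z)>v(z)$ for every $z\in\Omega(T)$. By \eqref{green}, $|h_z-v|\le K$ in $B(z,R)$, with $K$ independent of $z$.

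Let $\Phi_n$ be the largest subharmonic minorant of $v$ in $B(0,n)$. The difference $d=v-\Phi_n\ge0$ is continuous and vanishes on $\partial B(0,n)$, and $\Phi_n$ is harmonic in $U=\{d>0\}$. Suppose $M=\max d>0$. Since $d$ is subharmonic in $U\setminus\Omega(T)$, the maximum is attained at some $z\in\Omega(T)$.

The function $h_z-\Phi_n=d+h_z-v$ is harmonic in $U\cap B(z,R)$. It is at most $M$ on $\partial B(z,R)$, at most $K$ on $\partial U$, and greater than $M$ at $z$. Hence $M<K$. So $\Phi_n$ decreases to a subharmonic $\Phi$ with $v-K\le\Phi\le v$. Take $b=\Phi-v$.
\end{proof}

\section{Sufficient conditions for interpolation and sampling}\label{sec:suf}

\subsection{Interpolation}

\begin{prop}\label{sufI}
If $X$ is separated and $E^+(X)<0$, then $X$ is interpolating.
\end{prop}
\begin{proof}
Let $T$ be a separation constant. For large $R$ we have $\sup_{\Omega(T+2)}J_R<0$. Lemma \ref{minorant}, applied with $T+2$ and $L=T+3$, gives a bounded $b$ such that $\Phi=\phi-W+b$ satisfies $\Delta\Phi\ge\varepsilon1_{\Omega(T+2)}$.

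Represent an element of $\HH$ by functions $f_\lambda\in N_\lambda^\perp$. Let $\chi$ be smooth, with $\chi=0$ on $[0,T+1]$ and $\chi=1$ on $[T+2,\infty]$, and set $F=\sum_\lambda\chi(w_\lambda)f_\lambda$. The terms have disjoint supports, $\db F$ is supported in $\Omega(T+2)$, and $|\db F|^2\lesssim\sum_\lambda|f_\lambda|^2$ by \eqref{lip}. H\"ormander's theorem with the weight $\Phi$ gives $u$ with $\db u=\db F$ and
\[
\int|u|^2e^{W-\phi}\lesssim\sum_\lambda\|f_\lambda\|^2 .
\]
Then $u$ vanishes to order $m_\lambda$ at each $\lambda$, and $F-u\in\F$ has the prescribed jets.
\end{proof}

\subsection{Sampling}

\begin{prop}\label{sufS}
If $X$ is regular, has finite overlap and $E^-(X)>0$, then $X$ is sampling.
\end{prop}
\begin{proof}
The upper bound is Lemma \ref{overlap}. For $f\in\F$ write $f=f_\lambda+g_\lambda$ with $f_\lambda\in N_\lambda^\perp$ and $g_\lambda\in N_\lambda$, and put
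\[
Q=\sum_\lambda|f_\lambda|^2e^{-\phi},\qquad
P=|f|^2e^{-\phi}+\rho^{-q}\sum_\lambda1_{D_\lambda^+}|g_\lambda|^2e^{w_\lambda-\phi}.
\]
Then $\int Q=\|[f]\|^2$. By Lemma \ref{hardy} and the upper bound, $\int P\lesssim\|f\|^2$. There is $\varepsilon>0$ such that for every large $R$ there is $L$ with $J_R^L\ge\varepsilon R$ on $\Omega(\sqrt R)$. Fix such $R$ and $L$.

\smallskip\noindent\textbf{Step 1.} \emph{(Points outside $\Omega(\sqrt R)$.)} Using a $\lambda$ with $w_\lambda=W$ at the point in question, we get $|f|^2e^{-\phi}\le2Q+2e^{-W}\rho^qP$. Since $\rho\lesssim1+\sqrt W$,
\begin{equation}\label{deep}
\int_{\{W>\sqrt R\}}|f|^2e^{-\phi}\lesssim\|[f]\|^2+e^{-\sqrt R/2}\|f\|^2 .
\end{equation}

\noindent\textbf{Step 2.} \emph{(Points of $\Omega(\sqrt R)$.)} Let $z\in\Omega(\sqrt R)$, $B=B(z,R)$, $S=|f|^2e^{W-\phi}$ and $L'>\max(L,\sqrt R)$. We have $\rho\lesssim R$ on $B(z,R+1)$. At a point of $\overline B$ where $0<W=w_\lambda\le L'$,
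\[
S\le2e^{L'}|f_\lambda|^2e^{-\phi}+2|g_\lambda|^2e^{w_\lambda-\phi}.
\]
Apply \eqref{mean} to both terms, or to $f$ itself where $W=0$. This gives
\[
S\le M:=C\int_{B(z,R+1)}\big(e^{L'}Q+R^qP\big)\qquad\text{on }\overline B\cap\{W\le L'\}.
\]
By \eqref{sign}, $\sigma\ge\sigma^L$, so $\log S-p_{B,L}$ is subharmonic in $B\cap\{W<L'\}$. Its boundary values are at most $\log M$ on $\partial B$ and at most $\log M+K_{R,L}$ on $\{W=L'\}$. Choose $L'$ large, depending only on $R$ and $L$. Lemma \ref{barrier} and \eqref{green} give $\log S(z)+J_R^L(z)\le\log M+1$. Thus $|f(z)|^2e^{-\phi(z)}\le e^{1-\varepsilon R}M$, and integration in $z$ yields
\begin{equation}\label{shallow}
\int_{\Omega(\sqrt R)}|f|^2e^{-\phi}\lesssim R^2e^{L'}\|[f]\|^2+R^{q+2}e^{-\varepsilon R}\|f\|^2 .
\end{equation}
The implied constants in \eqref{deep} and \eqref{shallow} do not depend on $R$. Add the two estimates and take $R$ large enough to absorb the terms in $\|f\|^2$.
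\end{proof}

\section{Necessary conditions for interpolation and sampling}\label{sec:nec}

In this section $X$ is interpolating ($\tau=1$) or sampling ($\tau=-1$). By Lemma \ref{overlap} it has finite overlap, and $f\mapsto[f]$ is bounded from $\F$ to $\HH$. Let $I:\HH\to\F$ be a bounded linear right inverse of this map if $\tau=1$, and a bounded linear left inverse if $\tau=-1$. Put $\beta=\rho^{20}e^W$.

\subsection{A Cauchy-type kernel}

\begin{lemma}\label{kernel}
For each $z\notin\Lambda$ there is $H_z$, holomorphic on $\C\setminus\Lambda$, with $H_z(z)=e^{\tau\phi(z)/2}$ and
\begin{equation}\label{growth}
|H_z|^2e^{\tau(W-\phi)}\lesssim\beta(z)(1+|\cdot-z|)^{22}.
\end{equation}
If $R\ge1$ and $Z\subseteq B(z_0,R)\cap\Omega(T)\cap\{\rho\le T\}$ is $1$-separated, then the matrix
\begin{equation}\label{matrix}
\A_{\zeta z}=H_z(\zeta)e^{-\tau\phi(\zeta)/2},\qquad\zeta,z\in Z,
\end{equation}
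has operator norm at most $C_TR$. If $\tau=1$, then $H_z$ is entire, $[H_z]=0$, and $H_z/(1+|\cdot|)\in L^2(e^{-\phi})$.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{(The kernel.)} Let $\psi_z=k_z/(\cdot-z)$. At $\lambda$ it has the same jet as the entire function $e_{z,\lambda}=(k_z-g_{z,\lambda})/(\cdot-z)$. By Lemma \ref{peak}, and the maximum principle in $B(z,1)$,
\[
|e_{z,\lambda}|e^{-\phi/2}\lesssim\beta(z)^{1/2}(1+|\cdot-z|)^{-3}.
\]
For any finite $1$-separated $Z\subseteq\C\setminus\Lambda$, Lemma \ref{loc} and finite overlap now give
\begin{equation}\label{bessel}
\Big\|\sum_{z\in Z}a_z[\psi_z]\Big\|^2\lesssim\int\Big(\sum_{z\in Z}\frac{|a_z|\beta(z)^{1/2}}{(1+|\zeta-z|)^3}\Big)^2dA(\zeta)\lesssim\sum_{z\in Z}\beta(z)|a_z|^2 .
\end{equation}
In particular $\|[\psi_z]\|^2\lesssim\beta(z)$. Define
\[
\K(\zeta,z)=\frac{k_z(\zeta)-(\zeta-z)\,I[\psi_z](\zeta)}{k_z(z)} .
\]
Then $\K(z,z)=1$, and by \eqref{mean}
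\begin{equation}\label{Kbound}
|\K(\zeta,z)|^2\lesssim\beta(z)e^{\phi(\zeta)-\phi(z)}(1+|\zeta-z|)^2 .
\end{equation}

\noindent\textbf{Step 2.} \emph{(Interpolation.)} Put $H_z=e^{\phi(z)/2}\K(\cdot,z)$. For each $\lambda$,
\[
H_z=g_{z,\lambda}+(\cdot-z)\big(e_{z,\lambda}-I[\psi_z]\big).
\]
The function in the last parenthesis belongs to $N_\lambda$ and has squared norm $\lesssim\beta(z)$. So \eqref{growth} follows from \eqref{point} and Lemma \ref{peak}. The last assertion of the lemma is also clear from this formula.

\smallskip\noindent\textbf{Step 3.} \emph{(Sampling.)} Now $I[f]=f$ on $\F$. Hence $\K(\zeta,z)$ does not change if $k_z$ is replaced, also in $\psi_z$, by any $k\in\F$ with $k(z)\ne0$. Indeed, $k/k(z)-k_z/k_z(z)$ equals $(\cdot-z)f$ with $f\in\F$, and contributes nothing. Use one fixed $k$ near a given point. The map $z\mapsto[k/(\cdot-z)]\in\HH$ is locally bounded and holomorphic in each component, hence holomorphic. So $\K(\zeta,\cdot)$ is holomorphic off $\Lambda$. Put $H_z=e^{-\phi(z)/2}\K(z,\cdot)$. Then \eqref{growth} follows from \eqref{Kbound} and $\rho(\zeta)\le\rho(z)(1+|\zeta-z|)$.

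\smallskip\noindent\textbf{Step 4.} \emph{(The matrix.)} If $\tau=1$, then $\A$ is the matrix
\[
k_z(\zeta)e^{-\phi(\zeta)/2}-\big((\zeta-z_0)-(z-z_0)\big)\,I[\psi_z](\zeta)e^{-\phi(\zeta)/2}.
\]
If $\tau=-1$, it is the transpose of this matrix. The first term has norm $\lesssim1$ by the decay of $k_z$. The matrix $I[\psi_z](\zeta)e^{-\phi(\zeta)/2}$ has norm at most $C_T$, by \eqref{bessel} and \eqref{mean}. The second term is its commutator with a diagonal matrix of norm at most $R$.
\end{proof}

\subsection{The non-strict inequalities}

\begin{lemma}\label{jensen}
Let $H$ be holomorphic off $\Lambda$, and let $U=\log|H|^2+\tau(W-\phi)$. Suppose that $U\le M$ on $\partial B(z,R)\setminus\Lambda$ and $U\le M+K$ on $B(z,R)\cap\{W=L\}$, where $K\ge0$. If $L$ exceeds a bound depending only on $R$, $K$ and an upper bound for $W(z)$, then
\[
\tau J_R^L(z)\le M-U(z)+1 .
\]
\end{lemma}
\begin{proof}
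With $B=B(z,R)$, the function $U-\tau p_{B,L}$ is subharmonic in $B\cap\{W<L\}$. By \eqref{green}, $-\tau p_{B,L}$ has an upper bound depending on $R$ but not on $L$. For $\tau=1$ this uses that $X$ is separated, so that $\sigma^L=\sigma$ for large $L$. Apply Lemma \ref{barrier}.
\end{proof}

\begin{prop}\label{weak}
If $X$ is interpolating, then $E^+(X)\le0$. If $X$ is sampling, then $E^-(X)\ge0$.
\end{prop}
\begin{proof}
Let $R$ be large and $z\in\Omega(\sqrt R)$. We show that $\tau J_R^L(z)\lesssim\sqrt R$ for all $L$ beyond a bound depending only on $R$. Lemma \ref{jensen}, applied to $H_z$ with $K=0$, gives
\begin{equation}\label{jr}
\tau J_r^L(z)\lesssim\sqrt R+\log r+\log\rho(z),\qquad r\ge2,
\end{equation}
for $L$ large in terms of $r$ and $R$. If $\rho(z)\le R$, take $r=R$.

Otherwise let $r=\rho(z)=\rho_\lambda(z)>R$. By \eqref{sign}, the negative part of $\sigma$ is at most $\Delta\phi\,1_{\C\setminus D_\lambda}$, so it has bounded density and mass at most $5\pi$ in $B(z,r)$. Its contribution to $|J_t^L(z)|$ is therefore $\lesssim\log t$ for $2\le t\le r$. This settles the case $\tau=-1$.

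For $\tau=1$, let $j(t)$ be the contribution of the positive part of $\sigma$ to $J_t(z)$. It is a convex function of $\log t$. We have $j(1)\lesssim1$ by Section \ref{sec:sigma}, and $j(r)\lesssim\sqrt R+\log r$ by \eqref{jr}. Hence
\[
J_R(z)\le j(R)\le j(1)+\frac{\log R}{\log r}\,j(r)\lesssim\sqrt R .\qedhere
\]
\end{proof}

\subsection{The strict inequalities}

\begin{prop}\label{strict}
Let $X$ be thick. If $X$ is interpolating, then $E^+(X)=-\infty$. If $X$ is sampling, then $E^-(X)=+\infty$.
\end{prop}
\begin{proof}
Take $T$ as in \eqref{thick}. If $\tau=1$, increase it so that it is a separation constant.

\smallskip\noindent\textbf{Step 1.} \emph{(Many singular values.)} By \eqref{thick} there is $R_0$ with the following property. For every $z_0\in\Omega(T)$, the set $B(z_0,R_0)\cap\Omega(T)\cap\{\rho\le T\}$ contains a $1$-separated set $Z$ with $N\ge24C_TR_0$ points, where $C_T$ comes from Lemma \ref{kernel}. Note that $N\lesssim R_0^2$ and $\rho(z_0)\le T+R_0$. From here on, constants may depend on $T$ and $R_0$, but not on $z_0$.

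The matrix $\A$ has ones on the diagonal. So its singular values $s_1\ge s_2\ge\cdots$ satisfy
\[
N\le\sum_js_j\le12C_TR_0+Ns_{13},
\]
and $s_{13}\ge1/2$.

\smallskip\noindent\textbf{Step 2.} \emph{(A function with twelve zeros.)} Use \eqref{matrix} also for the index $z_0$. The matrix $\A'_{\zeta z}=\A_{\zeta z}-\A_{\zeta z_0}\A_{z_0z}$, $\zeta,z\in Z$, has bounded entries and is a rank one perturbation of $\A$. Its twelfth singular value is thus at least $1/2$. By the Cauchy--Binet formula, one of its $12\times12$ minors has modulus $\gtrsim1$. Let $z_1,\dots,z_{12}$ index the rows of this minor. None of them is $z_0$, since that row would vanish. By Cramer's rule there are coefficients $|a_z|\lesssim1$ such that
\[
H=H_{z_0}+\sum_{z\in Z}a_z\big(H_z-\A_{z_0z}H_{z_0}\big)
\]
vanishes at $z_1,\dots,z_{12}$. Also $H(z_0)=H_{z_0}(z_0)$.

\smallskip\noindent\textbf{Step 3.} \emph{(Jensen's formula.)} Apply Lemma \ref{jensen} to $H\prod_j(z_0-z_j)/(\cdot-z_j)$. The corresponding function $U$ has $U(z_0)\ge-T$. By \eqref{growth},
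\[
U\le C-2\log(1+|\cdot-z_0|)
\]
outside the discs $B(z_j,r_T)$. By \eqref{lip}, these discs do not meet $\{W=L\}$ if $L>T+1$. Choosing first $R_1$ and then $L$ large, we get $\tau J_{R_1}^L(z_0)\le-1$ for all $z_0\in\Omega(T)$.

Lemma \ref{minorant} now gives a bounded $b$ with $\Delta b\ge\tau\sigma^L+\varepsilon1_{\Omega(T)}$. The Riesz--Jensen formula for $b$ yields, for all $z$ and $R$,
\[
\tau J_R^L(z)\le2\|b\|_\infty-\frac{\varepsilon\log4}\pi\,|B(z,R/2)\cap\Omega(T)| .
\]
The conclusion follows from \eqref{thick}.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorems A and B]
Parts (i) are Propositions \ref{sufI} and \ref{sufS}. Parts (ii) follow from Lemma \ref{overlap} and Proposition \ref{weak}. Parts (iii) follow from Proposition \ref{strict}.
\end{proof}

\begin{remark}
Let the multiplicities be bounded and $\Lambda$ separated. Let $\nu_1$ be the measure that spreads the mass $m_\lambda$ uniformly over the unit circle about each $\lambda$. By \eqref{comp}, $W-\sum_\lambda m_\lambda\log^+|\cdot-\lambda|^{-2}$ is bounded, so $\sigma-(\pi\nu_1-\Delta\phi)$ is the Laplacian of a bounded function. Hence the conditions $D_\phi^+<1/\pi$ and $D_\phi^->1/\pi$ of \cite{EHR} imply $E^+<0$ and $E^->0$, respectively. For the converses, take $T$ large in Lemma \ref{minorant} and test the inequality against smooth cutoffs of large discs. By Proposition \ref{examples}(a), Theorems A and B thus give the characterizations of \cite{EHR} for separated sets. The general case reduces to this one by passing to a separated subset, as is done there.
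\end{remark}

Theorem C rests on the fact that a packing by discs leaves more than a one-dimensional set uncovered.

\begin{lemma}\label{packing}
Let $\phi=|z|^2$, and let $X$ be separated with constant $T$. Then the quotient $|\Omega(T+1)\cap B(z,R)|/R$ is unbounded over $z\in\C$ and $R\ge1$.
\end{lemma}
\begin{proof}
Suppose it is bounded. The sets $B_\lambda=\{w_\lambda>T\}$ are disjoint discs $B(\lambda,s_\lambda)$, and $\Omega(T)$ is the complement of their union. By \eqref{lip}, $s_\lambda\ge r_T$, and the inner collar of $B_\lambda$ of width $r_T$ lies in $\Omega(T+1)$. If the $s_\lambda$ were bounded, $\Omega(T+1)$ would have positive density. So we may pick $\lambda_0$ with $s=s_{\lambda_0}$ arbitrarily large.

Consider those $\lambda\ne\lambda_0$ for which $B_\lambda$ meets $B(\lambda_0,2s)$, and put $t_\lambda=\min(s_\lambda,s)$. The collar of each such disc has area $\gtrsim t_\lambda$ inside $B(\lambda_0,5s)$. Hence $\sum t_\lambda\lesssim s$.

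For $1\le h\le s$ let $A_h=\{s\le|z-\lambda_0|<s+h\}$. Use coordinates in which $\lambda_0=-s$ and $\lambda$ is real with $\lambda\ge s_\lambda$. A point $x+iy\in B_\lambda\cap A_h$ satisfies $0<x<h$ and $y^2\le\min(2s_\lambda h,3sh)$. Thus $|B_\lambda\cap A_h|\lesssim\min(t_\lambda^2,h^{3/2}t_\lambda^{1/2})$. Since $|A_h|\ge sh$ and $|A_h\cap\Omega(T)|\lesssim s$,
\[
s\lesssim\frac sh+\sum_\lambda t_\lambda\min\Big(\frac{t_\lambda}h,\sqrt{\frac h{t_\lambda}}\Big).
\]
Summing over $h=1,2,4,\ldots\le s$ gives $s\log s\lesssim s+\sum t_\lambda\lesssim s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
By dilation we may take $\alpha=1$. Suppose that $X$ is interpolating and $\bigcap_\lambda N_\lambda=\{0\}$. Then the functions $H_z$ of Lemma \ref{kernel} are proportional to each other. Otherwise a nonzero combination would vanish at a point $x\notin\Lambda$, and dividing it by $\cdot-x$ would give a nonzero element of $\bigcap_\lambda N_\lambda$.

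So each matrix \eqref{matrix} has rank one, and
\[
\#Z=\operatorname{tr}\A\le\|\A\|\le C_TR .
\]
The harmonic balls are discs, so $\rho$ is bounded on each $\Omega(T)$. Taking $Z$ maximal, we conclude that $|\Omega(T)\cap B(z_0,R)|\le C'_TR$ for all $T$, all $z_0$ and all $R\ge1$. As $X$ is separated, this contradicts Lemma \ref{packing}.
\end{proof}

\begin{proof}[Proof of Theorem D]
\textbf{Step 1.} \emph{(An annulus as a harmonic ball.)} Let $g$ be the Green function of $A=\{1<|z|<2\}$, normalized by $\Delta g=-\pi\delta_{3/2}$. Put $w^0=g-1+e^{-g}$ on $A$ and $w^0=0$ elsewhere. Then $w^0$ is $C^1$ across $\partial A$, and $w^0\gtrsim\dist(\cdot,\partial A)^2$ in $A$. Moreover
\[
\Delta w^0=\varrho_01_A-\pi\delta_{3/2},\qquad\varrho_0=e^{-g}|\partial g|^2 .
\]
The function $\varrho_0$ is continuous on $\overline A$. It is positive except at the critical points of $g$, which are finitely many and lie in $A$. Add to $w^0$ a small real function in $C_c^\infty(A)$ whose Laplacian is positive at those points. The result $w$ satisfies $w\gtrsim\dist(\cdot,\partial A)^2$ in $A$ and $\Delta w=\varrho1_A-\pi\delta_{3/2}$, with $\varrho\asymp1$.

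\smallskip\noindent\textbf{Step 2.} \emph{(The weight.)} Let $X$ consist of the origin, with multiplicity $1$, and the points $\lambda_k=3\cdot2^{k-1}$, with multiplicities $4^k$, $k\ge0$. Set
\[
w_0=\Theta(|z|^2),\qquad w_{\lambda_k}(z)=4^kw(2^{-k}z),\qquad W=\sum_\lambda w_\lambda .
\]
Let $G$ be an entire function whose zeros, with multiplicities, are exactly $X$, and define $\phi=W+\log|G|^2$. Then $\Delta\phi$ equals $1$ on the unit disc and $\varrho(2^{-k}z)$ on $2^kA$, so \eqref{weight} holds. The functions $w_\lambda$ solve \eqref{obstacle}, and the harmonic balls are the unit disc and the annuli $2^kA$. Thus $X$ is separated and regular, and $\sigma=0$. Note that
\[
|f|^2e^{-\phi}=|f/G|^2e^{-W},\qquad e^{-W(z)}\le\omega(|z|),\qquad\omega(r):=e^{-c\,\dist(r,\{1,2,4,\dots\})^2},
\]
for some $c>0$.

\smallskip\noindent\textbf{Step 3.} \emph{(Uniqueness.)} If $f\in\bigcap_\lambda N_\lambda$, then $h=f/G$ is entire and $\int|h|^2e^{-W}<\infty$. By \eqref{lip}, $W\le1$ within distance $r_0$ of each circle $|z|=2^k$. The circular means of $|h|^2$ increase with the radius, so $h=0$.

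\smallskip\noindent\textbf{Step 4.} \emph{(Interpolation.)} Let $\mathcal C\eta=\eta*\frac1{\pi z}$, and let $\|\cdot\|_{(r)}$ be the $L^2$ norm for arc length on $|z|=r$. Expanding $1/(z-\zeta)$ in a geometric series gives
\[
\|\mathcal C\eta\|_{(r)}\le2\int_0^\infty\min(r/t,t/r)^{1/2}\,\|\eta\|_{(t)}\,dt .
\]
The integrals of $\omega$ over the intervals $[2^j,2^{j+1}]$, $j\in\mathbb Z$, are uniformly bounded. Hence $\sup_r\int\min(r/t,t/r)^{1/2}\omega(t)\,dt<\infty$, and Schur's test gives
\[
\int|\mathcal C\eta|^2\,\omega(|z|)\lesssim\int|\eta|^2\,\omega(|z|)^{-1}.
\]
Take finitely many $f_\lambda\in N_\lambda^\perp$. Put $F=\sum\chi(w_\lambda)f_\lambda$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty]$. The function $\eta=\db F/G$ is supported in $\{1\le W\le2\}$, where $\omega\ge e^{-2}$. By \eqref{lip}, $\int|\eta|^2\lesssim\sum\|f_\lambda\|^2$. So $f=F-G\,\mathcal C\eta$ is entire, has the prescribed jets, and satisfies $\|f\|^2\lesssim\sum\|f_\lambda\|^2$. General data follow by passing to the limit.

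Thus $f\mapsto[f]$ is a bounded bijection from $\F$ onto $\HH$, and $X$ is both interpolating and sampling.
\end{proof}

\begin{remark}
Convolving $\phi$ with a radial test function changes it by a bounded amount, and this does not affect sampling or interpolation. So sets that are both sampling and interpolating also exist for smooth weights \eqref{weight} with all derivatives of $\Delta\phi$ bounded, that is, under the smoothness assumptions of \cite{EHR} to every order.
\end{remark}

\appendix
\section{Proof of Proposition \ref{examples}}

\subsection{Bounded multiplicities}
By \eqref{comp} the harmonic balls have bounded diameter. So \eqref{reg} holds for small $\kappa$, and $\rho$ is bounded. For large $T$, the set $\{W>T\}$ lies in an arbitrarily small neighbourhood of $\Lambda$. Under finite overlap, $\Omega(T)$ then fills at least half of every unit disc.

\subsection{Nearly constant Laplacian}
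This is a compactness argument of a kind that is standard for the obstacle problem; compare \cite{Bl}. We use the classification of global solutions \cite{Ca,Sa}, see also \cite{EFW}. Let $w\ge0$ have quadratic growth and satisfy $\Delta w=1_{\{w>0\}}$ on $\C$. If $\{w=0\}$ has positive area, then it is the plane, a half-plane, a strip, or the convex region bounded by an ellipse or a parabola.

By dilation let $c_1=1$. We claim that, for small $\varepsilon_0$ and large $n$, the complement of $D_\lambda$ fills at least a quarter of $B(z,r)$ whenever $r^2\ge nw_\lambda(z)$. If not, there are counterexamples with $\varepsilon_0\to0$ and $n\to\infty$. Enlarge $r$ until the proportion is exactly $1/4$ and is at least $1/4$ for all larger radii. Rescale to $w_n=r^{-2}w_\lambda(z+r\,\cdot)$. These functions solve \eqref{obstacle} with real masses $m_n\ge3/4$ and densities tending uniformly to $1$, and $w_n(0)\to0$.

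Suppose $m_n$ is bounded along a subsequence. By \eqref{comp}, a further subsequence of the sets $\{w_n>0\}$ converges in measure to an open disc not containing $0$. Its complement fills at least half of the unit disc, a contradiction.

So $m_n\to\infty$, and the poles tend to infinity by \eqref{comp}. By \eqref{harnack}, a subsequence converges locally uniformly to a global solution $w$ of quadratic growth with $w(0)=0$. Convergence of the Laplacians shows that $1_{\{w_n>0\}}\to1_{\{w>0\}}$ weakly. Thus $\{w=0\}$ fills exactly a quarter of the unit disc, and at least a quarter of every larger concentric disc. By the classification it is a half-plane. It contains $0$, so it fills at least half of the unit disc, again a contradiction.

\subsection{Large discs far apart}
Choose $s_0$ such that the discs $D_\lambda$ of radius at least $s_0$, which we call large, are at mutual distance at least $1$. Let $Y$ be the complement of their union. Let $z\in\Omega(\sqrt R)$, and let $\Gamma$ be a circle about $z$ with radius in $[R/4,R/2]$. We claim that the length of $\Gamma\cap Y$ tends to infinity with $R$, uniformly in $z$ and $\Gamma$.

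Suppose this length is at most an integer $M\ge1$. Then $\Gamma$ meets at most $M$ large discs. Choose $s_0<s_1<\dots<s_{M+1}$ such that the discs of radius at least $s_{j+1}$ are at mutual distance greater than $\ell_j=M+2\pi Ms_j$. For some $j\le M$, no disc meeting $\Gamma$ has radius in $[s_j,s_{j+1})$. Then the discs of radius at least $s_{j+1}$ cover $\Gamma$ up to length $\ell_j$, so a single one does. For large $R$ this disc contains $B(z,R/8)$, by convexity. That contradicts $\rho(z)\lesssim R^{1/4}$, and proves the claim.

The components of $\Gamma\cap Y$ have length at least $1$. For large $T$, the set $Y\setminus\Omega(T)$ lies in an arbitrarily small neighbourhood of the relatively separated set $\Lambda$. So $\Omega(T)$ contains at least half of $\Gamma\cap Y$. Integrating over the radius, and using that $\rho$ is bounded on $\Omega(T)$, we obtain \eqref{thick}. \qed

\end{document}
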